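\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\mldegree}{MLdegree}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{The fibers of the likelihood correspondence\\ over data with zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gross and Rodriguez showed that the fiber of the likelihood correspondence over generic data with zeros contains the critical points on the coordinate sections of the model, provided these sections have the expected dimension. We determine the whole fiber, for every irreducible model and every data vector. It is a union of critical loci on finitely many \emph{boundary models}, which do not depend on the data. Weighting each boundary model by a multiplicity of the likelihood correspondence gives an exact formula for the maximum likelihood degree. Among generically scaled models, we characterize those for which the Gross--Rodriguez lower bound is always attained. We also show that their conjectured duality between model and sampling zeros holds for a single zero and fails in general.
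\end{abstract}

\section{Introduction}

Let $X\subseteq\PP^n$ be the Zariski closure of a discrete statistical model. Write $p_+=p_0+\cdots+p_n$ and $\cH=\{p_0\cdots p_np_+=0\}$. We assume that $X$ is irreducible and not contained in $\cH$. A data vector $u$ determines the likelihood function
\[
L_u=p_0^{u_0}\cdots p_n^{u_n}/p_+^{u_+}.
\]
For generic $u$, the number of critical points of $L_u$ on $X_{reg}\setminus\cH$ is the \emph{ML degree} of $X$ \cite{CHKS,HKS}. The closure in $\PP^n_p\times\PP^n_u$ of the set of pairs $(p,u)$ with $p$ such a critical point is the \emph{likelihood correspondence} $\cL_X$ \cite{HS}. We study the fibers of $pr_2:\cL_X\to\PP^n_u$, viewed as subsets of $X$.

Observed tables often have empty cells. For $S\subsetneq\{0,\dots,n\}$, let $U_S$ be the set of data vectors whose zero entries are exactly those indexed by $S$. For $R\subseteq S$, put $X_R=X\cap\{p_i=0,\ i\in R\}$. The cells in $R$ are called \emph{model zeros} and those in $S\setminus R$ \emph{sampling zeros}. The section $X_R$ is \emph{proper} if it has codimension $|R|$ in $X$.

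Gross and Rodriguez \cite[Theorem 10]{GR} assume that $u\in U_S$ is generic and that $X_R$ is proper for all $R\subseteq S$. They prove that $pr_2^{-1}(u)$ contains the critical points of $L_u$ on each $X_R$, and that it contains no other regular points of these sections. They record the numbers of critical points in the \emph{ML table} of $X$ and deduce
\begin{equation}\label{eq:GR}
\mldegree(X)\ \geq\ \sum_{R\subseteq S}\mldegree(X_R,S),
\end{equation}
with equality for generic complete intersections. They ask for multiplicities that restore equality, and for a description of the varieties that attain it.

Later work treats special models or special parts of the fiber. Sattelberger and van der Veer \cite{SV}, building on Huh \cite{Huh}, describe the critical points that leave the torus when the model is smooth and sch\"on. Am\'endola, Oldekop and Wiesmann \cite{AOW} use data zeros to compare a toric model with its faces. Tropical limits for linear and toric models appear in \cite{ABF,BDH}. Limits of critical points inside a possibly singular variety are computed in \cite{MRW}.

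We make no assumption on the singularities of $X$ or on its sections. Our description rests on the following notion.

\begin{defn}\label{def:boundary}\textbf{[Boundary models]}
Let $Z\subseteq X$ be closed, irreducible, and not contained in $\{p_+=0\}$. Let $R$ index the coordinates that vanish on $Z$, and form $\cL_Z$ inside $\{p_R=u_R=0\}$. We call $Z$ a \emph{boundary model} of $X$, and write $Z\in\cB_R$, if $\cL_Z\subseteq\cL_X$. Its \emph{weight} $m_Z$ is the multiplicity of $\cL_X$ at a general point of $\cL_Z$.
\end{defn}

Our main result is Theorem \ref{thm:fiber}. There are finitely many boundary models, and for every nonnegative data vector the fiber away from $p_+=0$ is exactly the union of their critical loci. The same description holds for the entire fiber, over every complex data vector, once the boundary models are taken in a suitable toric compactification. Theorem \ref{thm:count} then replaces \eqref{eq:GR} by an equality. These statements allow improper sections, fibers of positive dimension, and solutions with $p_+=0$. The last two can occur only when several cells are empty or the data are special.

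The methods come from the theory of conormal varieties. The Lagrangian cycle in Proposition \ref{prop:cycle} is known as the characteristic cycle of an open direct image, through work of Ginzburg \cite{Gin} and of Brian\c{c}on, Maisonobe and Merle \cite{BMM}. See \cite{WZ,MRWW} for its logarithmic form and its relation to ML degrees. Residue arguments appear in \cite{BMM,SV}, and Lemma \ref{lem:fan} is a geometric analogue of Sabbah's adapted fans \cite{Sab}. To our knowledge, the face-by-face description of all fibers and the identification of the weights with multiplicities of $\cL_X$ are new. Our proofs do not use $\mathcal D$-modules.

In Section 2 we study the likelihood equations near a torus orbit. Section 3 contains the description of the fibers and two exact formulas for the ML degree. In Section 4 we apply these results to ML tables and discuss ML duality.

\section{Equations and boundary models}

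Put $N=n+1$ and $T=(\C^*)^N$. The coordinates $x_i=p_i/p_+$ identify $X^\circ=X\setminus\cH$ with a closed subvariety of $T$, and they identify $d\log L_u$ with
\[
\omega_u=\sum_i u_i\,d\log x_i .
\]
For a closed irreducible $Y\subseteq T$, let $\Lambda_Y\subseteq T\times\C^N$ be the closure of the set of $(x,u)$ such that $x\in Y_{reg}$ and $\omega_u$ vanishes on $T_xY$. This is the conormal variety of $Y$. It is irreducible of dimension $N$. We write $\Crit(Y,u)$ for its fiber over $u$. At smooth points this is the usual critical locus, and at singular points the tangent space is replaced by a limit of tangent spaces. The degree of $\Lambda_Y\to\C^N$ is $\mldegree(Y)$.

The form $\sum u_i\,d\log x_i$ vanishes on $\Lambda_Y$. Conversely, by generic smoothness, an irreducible variety on which this form vanishes lies in $\Lambda_Z$, where $Z$ is the closure of its image in $T$.

Let $M$ be a smooth toric variety with dense torus $T$, and let $O$ be an orbit with cone $\sigma$. After a monomial change of $x$ and the dual linear change of $u$, the orbit is $\{x_R=0\}$ in a chart $\C^R\times(\C^*)^{R^c}$. The form $\omega_u$ is regular along $O$ exactly when $u\in\sigma^\perp=\{u_R=0\}$. Since $O$ is a torus, each closed irreducible $Z\subseteq O$ has its own variety $\Lambda_Z\subseteq O\times\sigma^\perp$, of dimension $N-|R|$.

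Let $\Lambda$ be the closure of $\Lambda_Y$ in $M\times\C^N$. We call $Z$ a \emph{boundary model of $Y$ in $M$} if $\Lambda_Z\subseteq\Lambda$, and we let $m_Z$ be the multiplicity of $\Lambda$ along $\Lambda_Z$. For $Y=X^\circ$ and $M=\C^N$ this agrees with Definition \ref{def:boundary}, because $\Lambda\setminus\{u=0\}$ is then a $\C^*$-bundle over $\cL_X\setminus\{p_+=0\}$.

We use one elementary fact about residues repeatedly.

\begin{lem}\label{lem:residue}
Let $E$ be a prime divisor on a normal variety, with local equation $t$ at its generic point. Suppose that $a\,dt/t+\theta=0$, where the function $a$ and the one-form $\theta$ are regular at that point. Then $a$ and $\theta$ both restrict to zero on $E$.
\end{lem}

\begin{proof}
The form $dt$ is part of a local basis, and $a\,dt=-t\theta$. Hence $a=tb$ with $b$ regular, and $\theta=-b\,dt$.
\end{proof}

Work in the chart above. For a closed irreducible $C\subseteq\Lambda$, let $I(C)\subseteq R$ index the coordinates $x_i$ that vanish on $C$.

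\begin{lem}\label{lem:chain}
Let $C\subseteq\Lambda$ be closed and irreducible.
\begin{enumerate}
\item There are a finitely generated extension $K$ of $\C(C)$ and elements $g_i\in K^*$ such that $g_i=x_i$ for $i\notin I(C)$ and $\sum u_i\,d\log g_i=0$.
\item If $C'\subsetneq C$ is closed and irreducible, then $w\cdot u=0$ on $C'$ for some integer vector $w$ that is supported on $I(C')$ and positive on $I(C')\setminus I(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) holds for $C=\Lambda$. It therefore suffices to show that (1) for $C$ implies both (2) and (1) for $C'$.

Choose a variety with function field $K$ that maps properly onto $C$. Blow up the preimage of $C'$ and normalize. Some prime divisor $E$ now dominates $C'$. Write $g_i=t^{w_i}h_i$ with $h_i$ a unit along $E$. Then $w_i=0$ for $i\notin I(C')$, and $w_i>0$ for $i\in I(C')\setminus I(C)$. Lemma \ref{lem:residue} gives $w\cdot u=0$ and $\sum u_i\,d\log h_i=0$ on $E$. These are the two assertions.
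\end{proof}

We say that $\overline Y$ is \emph{transversal} at $x\in O$ if it is smooth at $x$ and the $dx_i$ with $i\in R$ are linearly independent on $T_x\overline Y$.

\begin{prop}\label{prop:properties}
The boundary models of $Y$ in $M$ have the following properties.
\begin{enumerate}
\item Only finitely many of them lie in $O$, and $\Lambda\cap(O\times\sigma^\perp)$ is the union of their varieties $\Lambda_Z$.
\item Every irreducible component of $\overline Y\cap O$ is a boundary model.
\item If $(x,u)\in\Lambda$ and $x\in O$, then $u$ is orthogonal to a vector in the relative interior of $\sigma$.
\item If $\overline Y$ is transversal at $x\in O$, then the only boundary model in $O$ through $x$ is the component of $\overline Y\cap O$ through $x$, and its weight is one.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A=\Lambda\cap\{x_R=u_R=0\}$ and fix $a\in A$. Put $C_0=\Lambda$. As long as $I(C_{j-1})\neq R$, choose $i\in R\setminus I(C_{j-1})$ and let $C_j$ be a component of $C_{j-1}\cap\{x_i=0\}$ through $a$. The process ends with a variety $C_k$ of dimension $N-k$ on which $x_R=0$.

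By Lemma \ref{lem:chain}(2), each step produces a linear form in $u_R$ that vanishes on $C_k$. Each of these $k$ forms involves a coordinate absent from the earlier ones, so they are independent. Thus $|R|-k$ further equations cut out $C_k\cap\{u_R=0\}$ in $C_k$, and $\dim_aA\geq N-|R|$.

Now let $C$ be a component of $A$. Since $u_R=0$ on $C$, Lemma \ref{lem:chain}(1) shows that $\sum_{i\notin R}u_i\,d\log x_i$ vanishes on $C$. Hence $C\subseteq\Lambda_Z$ for some $Z\subseteq O$, and the dimension bound forces $C=\Lambda_Z$. Conversely, if $Z\subseteq O$ is a boundary model, then $\Lambda_Z$ is a component of $A$ by dimension. This proves (1).

The variety $\Lambda$ contains $\overline Y\times\{0\}$. So the boundary models in $O$ cover $\overline Y\cap O$, which gives (2). For (3), apply Lemma \ref{lem:chain}(2) to $C=\Lambda$ and $C'=\{(x,u)\}$.

In (4), the map $\xi\mapsto(x_i\xi_i)_i$ is injective on the conormal spaces of $\overline Y$ near $x$. Its image is a vector bundle over $\overline Y$ that agrees with $\Lambda_Y$ over $T$, so it equals $\Lambda$ near $x$. Thus $\Lambda$ is smooth there, and $A$ is a vector bundle over the smooth variety $\overline Y\cap O$.
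\end{proof}

Next we explain the role of the weights. Let $\rho:T^*M\to M\times\C^N$ send a covector to its base point and its values on the vector fields $x_i\partial/\partial x_i$. Write $T^*_ZM$ for the closure of the conormal bundle of $Z_{reg}$, and $\rho^!$ for the refined Gysin map \cite[\S6.6]{Ful}.

\begin{prop}\label{prop:cycle}
With $Z$ running over the boundary models of $Y$ in $M$,
\[
\rho^{-1}(\Lambda)=\bigcup_Z T^*_ZM
\qquad\text{and}\qquad
\rho^![\Lambda]=\sum_Z m_Z\,[T^*_ZM].
\]
\end{prop}

\begin{proof}
In our chart, write a covector as $\sum_{i\in R}c_i\,dx_i+\sum_{i\notin R}u_i\,d\log x_i$. Then $\rho$ is given by $u_i=c_ix_i$ for $i\in R$. The part of $\rho^{-1}(\Lambda)$ over $O$ is therefore $A\times\C^R$, with $A$ as in the previous proof. For $Z\subseteq O$, the part of $T^*_ZM$ over $O$ is $\Lambda_Z\times\C^R$. Proposition \ref{prop:properties}(1) now gives the first equality.

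Fix a boundary model $Z\subseteq O$. We may assume $R\neq\emptyset$. Put $W=\Lambda\times\C^R$, with coordinates $c_i$ on the second factor, and set $s_i=u_i-c_ix_i$ for $i\in R$. This embeds $W$ in $T^*M\times\C^R_s$, with $W\cap\{s=0\}=\rho^{-1}(\Lambda)$. Let $\mathfrak m$ be the maximal ideal of the local ring of $W$ along $C=T^*_ZM$. The coefficient of $[C]$ in $\rho^![\Lambda]$ is the Samuel multiplicity of the ideal $J=(s_i)$ in this ring \cite[\S\S4.3, 7.1]{Ful}. The Samuel multiplicity of $\mathfrak m$ is $m_Z$.

It suffices to show that $\mathfrak m$ is integral over $J$. Equivalently, we show that $\ord_E\mathfrak m\geq\ord_EJ$ for every prime divisor $E$ of the normalized blow-up of $J$ that dominates $C$ \cite[Chapters 10, 11]{HSw}. The computation is of a kind familiar from \cite{LT}.

Choose \'etale coordinates $(z,y)$ on $M$ at a general point of $Z$, with $Z=\{y=0\}$, and let $(\zeta,\eta)$ be the dual fiber coordinates. Then $\mathfrak m=(y,\zeta,s)$, and $(z,\eta)$ are \'etale coordinates on $C$. The vanishing of $\sum u_i\,d\log x_i$ on $W$ reads
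\[
\zeta\cdot dz+\eta\cdot dy+\sum_{i\in R}s_i\,d\log x_i=0 .
\]
Suppose that $k=\ord_E(y,\zeta)$ is less than $\ord_EJ$. Note that $k\geq1$. Write $y=t^k\bar y$ and $\zeta=t^k\bar\zeta$, and divide by $t^k$:
\[
k(\eta\cdot\bar y)\frac{dt}{t}+\bar\zeta\cdot dz+\eta\cdot d\bar y+\sum_{i\in R}t^{-k}s_i\,d\log x_i=0 .
\]
The last sum is regular and restricts to zero on $E$, since each $t^{-k}s_i$ is divisible by $t$. By Lemma \ref{lem:residue}, we have $\eta\cdot\bar y=0$ and $\bar\zeta\cdot dz+\eta\cdot d\bar y=0$ on $E$. Differentiating the first identity and subtracting gives
\[
\bar\zeta\cdot dz-\bar y\cdot d\eta=0\quad\text{on }E.
\]
The differentials $dz,d\eta$ are independent on $E$, because $E$ dominates $C$. So $\bar\zeta$ and $\bar y$ vanish on $E$, contrary to the choice of $k$.
\end{proof}

Proposition \ref{prop:properties}(1) describes only the points $(x,u)\in\Lambda$ at which $\omega_u$ is regular. For a sufficiently fine compactification there are no others.

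\begin{lem}\label{lem:fan}
There is a complete smooth toric variety $M$, on which $x\mapsto(x_0:\cdots:x_n)$ extends to a morphism $\beta:M\to\PP^n$, such that $\omega_u$ is regular at $x$ for every $(x,u)\in\Lambda$.
\end{lem}

\begin{proof}
Let $I\subseteq\C[x,u]$ be the ideal of $\Lambda_Y$. For $w\in\mathbb R^N$, give $x$ weight $w$ and $u$ weight zero, and let $\init_wI$ be the ideal of terms of lowest weight. Homogenizing $I$ and restricting its Gr\"obner fan gives a complete rational fan such that $\init_wI$ is constant on the relative interior of each cone \cite[\S2.5]{MS}. Refine it to a smooth fan for which $\beta$ is a morphism, and let $M$ be the resulting toric variety.

For integral $w$, the set $V(\init_wI)$ is the fiber at $t=0$ of the closure of
\begin{equation}\label{eq:family}
\{(t^{-w}x,u,t):(x,u)\in\Lambda_Y,\ t\neq0\};
\end{equation}
see \cite[Theorem 15.17]{Eis}. Let $(x,u)\in\Lambda$, with $x$ in the orbit of the cone $\sigma$. Approach this point along an arc in $\Lambda_Y$. The vector $w$ of orders of the $x$-coordinates lies in the relative interior of $\sigma$. Their leading coefficients form a point $z\in T$ with $(z,u)\in V(\init_wI)$.

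Let $w'$ be any integer vector in the relative interior of $\sigma$. Then $(z,u)\in V(\init_{w'}I)$ as well. Approach $(z,u,0)$ along an arc in the family \eqref{eq:family} for $w'$, chosen so that its general point lies over $Y_{reg}$. This gives an arc in $\Lambda_Y$ along which the data tend to $u$, and along which the orders of the $x$-coordinates form a positive multiple of $w'$. Lemma \ref{lem:residue} gives $w'\cdot u=0$. These vectors $w'$ span the linear hull of $\sigma$, so $u\in\sigma^\perp$.
\end{proof}

\section{Fibers over data with zeros}

We now take $Y=X^\circ$. For $Z\in\cB_R$, the set $\Crit(Z,u)$ consists of the critical points of $L_u$ on $Z$ at which $p_+\neq0$ and $p_i\neq0$ for $i\notin R$. We also use the toric variety
\[
M_S=\PP^{|S|}\times(\PP^1)^{S^c},
\]
in which $\PP^{|S|}$ compactifies the coordinates $x_i$ with $i\in S$. On its open subset $V_S=\PP^{|S|}\times(\C^*)^{S^c}$, the map $\beta$ is a morphism and $\omega_u$ is regular for all $u\in U_S$. The boundary models in $V_S$ come from the sets $\cB_R$ with $R\subseteq S$, apart from those over the hyperplane at infinity of $\PP^{|S|}$. We call the latter \emph{models at infinity}. The map $\beta$ sends them into $\{p_+=0\}$.

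\begin{thm}\label{thm:fiber}
Let $X\subseteq\PP^n$ be any irreducible variety not contained in $\cH$.
\begin{enumerate}
\item The variety $X$ has finitely many boundary models. They include every irreducible component of every $X_R$ that is not contained in $\{p_+=0\}$.
\item If $u\in U_S$ is nonnegative, or is generic in $U_S$, then
\[
pr_2^{-1}(u)\setminus\{p_+=0\}=\bigcup_{R\subseteq S}\ \bigcup_{Z\in\cB_R}\Crit(Z,u).
\]
\item Let $M$ be as in Lemma \ref{lem:fan}; it depends only on $X$. For every nonzero $u\in\C^N$,
\[
pr_2^{-1}(u)=\bigcup_Z\beta(\Crit(Z,u)),
\]
where $Z$ runs over the boundary models in $M$ along which $\omega_u$ is regular. For generic $u\in U_S$, the same holds with $M_S$ in place of $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{prop:properties}(1),(2) for the toric variety $\C^N$. Here we use that a component of $X_R$ is also a component of $X_{R'}$, where $R'$ indexes all coordinates that vanish on it.

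Let $M$ be as in Lemma \ref{lem:fan}. Since $M$ is complete, $\beta\times\mathrm{id}$ maps $\Lambda$ onto the closure of $\Lambda_{X^\circ}$ in $\PP^n\times\C^N$. Hence $pr_2^{-1}(u)=\beta(F_u)$, where $F_u\subseteq M$ is the fiber of $\Lambda$ over $u$. The form $\omega_u$ is regular at each point of $F_u$. Applying Proposition \ref{prop:properties}(1) to each orbit gives the first assertion of (3).

A generic $u\in U_S$ is not orthogonal to any ray of the fan of $M$ unless that ray is supported on $S$. Thus $x_i$ is a unit along $F_u$ for all $i\notin S$. Consider any sequence in $\Lambda_{X^\circ}$ whose data converge to $u$. By compactness of $M$, its coordinates $x_i$ with $i\notin S$ stay in a compact subset of $\C^*$. So the fiber over $u$, formed in $M_S$ or in $\C^N$, lies in $V_S$, where $\omega_u$ is regular. Proposition \ref{prop:properties}(1) gives the rest of (3), and it gives (2) for generic $u$.

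Finally, let $u$ be nonnegative, and let $p$ be a point of the fiber with $p_+\neq0$ and zero set $R$. By Proposition \ref{prop:properties}(3), we have $\sum_{i\in R}w_iu_i=0$ with all $w_i>0$. Hence $R\subseteq S$, and Proposition \ref{prop:properties}(1) applies again.
\end{proof}

\begin{rem}
Parts (1) and (2), together with Proposition \ref{prop:properties}(4), contain \cite[Theorem 10]{GR}. Indeed, $X$ is transversal at every smooth point of a proper scheme $X_R$ whose zero set is $R$. Some condition on $u$ is needed in (2). For the line $\{p_0=p_1\}\subset\PP^2$, the fiber over $(1:-1:1)$ is the point $(0:0:1)$.
\end{rem}

We turn to counting. Let $M$ be complete, and suppose that the fiber $F_u$ lies in the open set $V\subseteq M$ where $\omega_u$ is regular. For a boundary model $Z\subseteq V$, the graph of $\omega_u$ meets $T^*_ZV$ over a closed subset of $F_u$, which is compact. Let $\mu(Z,u)$ be the intersection number. If the intersection is finite, then $\mu(Z,u)$ is a sum of positive local terms $\mu_x(Z,u)$. It counts the critical points of $L_u$ on the closure $\overline Z$ with multiplicity. At a smooth point of $\overline Z$, the local term is the Milnor number of $\log L_u$ on $\overline Z$.

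\begin{thm}\label{thm:count}\textbf{\emph{[ML degree formula]}}
For every $u$, with $M$ and $Z$ as in Theorem \ref{thm:fiber}(3),
\[
\mldegree(X)=\sum_Z m_Z\,\mu(Z,u).
\]
In particular, for generic $u\in U_S$, computing in $M_S$ gives
\[
\mldegree(X)=\sum_{R\subseteq S}\ \sum_{Z\in\cB_R}m_Z\,\mu(Z,u)\ +\sum_{Z\text{ at infinity}}m_Z\,\mu(Z,u).
\]
Moreover, let $u$ be as in Theorem \ref{thm:fiber}(2), and let $p$ be an isolated point of $pr_2^{-1}(u)$ with $p_+\neq0$. As generic data tend to $u$, exactly $\sum_Zm_Z\,\mu_p(Z,u)$ critical points converge to $p$, where $Z$ runs over the boundary models of $X$ through $p$.
\end{thm}

\begin{proof}
Let $\iota_u:M\to M\times\C^N$ be the constant section with value $u$. The map $\Lambda\to\C^N$ is proper of degree $\mldegree(X)$. So the zero-cycle class $\iota_u^![\Lambda]$ on $F_u$ has this degree \cite[Theorem 6.2]{Ful}. On $V$ we have $\iota_u=\rho\circ\omega_u$. Functoriality of Gysin maps \cite[\S6.6]{Ful} and Proposition \ref{prop:cycle} give
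\begin{equation}\label{eq:gysin}
\iota_u^![\Lambda]=\omega_u^!\,\rho^![\Lambda]=\sum_Zm_Z\,\omega_u^![T^*_ZV]\qquad\text{in }A_0(F_u).
\end{equation}
Taking degrees proves both formulas.

Identity \eqref{eq:gysin} does not require completeness, so it also holds for $M=\C^N$. At an isolated point of $F_u$, the coefficient of the left side is the local degree of $\Lambda\to\C^N$. This proves the last statement.
\end{proof}

\begin{example}\textbf{[Solutions at infinity]}
Let $X\subset\PP^3$ be the Fermat cubic $\sum p_i^3=0$, and let $S=\{0,1\}$. By \cite[Example 15]{GR}, the ML degree is $30$, while the column of the ML table is
\[
\begin{array}{c|cccc|c}
R&\{\}&\{0\}&\{1\}&\{0,1\}&\text{sum}\\\hline
\mldegree(X_R,S)&12&7&7&2&28
\end{array}
\]
We locate the two missing solutions. Near $(1:-1:0:0)$, put $p_0=1$, $p_2=ry$ and $p_3=r(1-y)$. With $h=y^3+(1-y)^3$, we find $p_+=r(1-r^2h/3+\cdots)$. So $(r,y)$ are local coordinates on the closure of $X^\circ$ in $V_S$, and the curve $r=0$ is a model at infinity of weight one. In these coordinates,
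\[
\log L_u=u_2\log y+u_3\log(1-y)+u_+r^2h/3+O(r^4).
\]
The point $(r,y)=(0,u_2/u_+)$ is a nondegenerate critical point on both the curve and the surface. It contributes $1+1$, so both missing solutions lie at $(1:-1:0:0)$.
\end{example}

\begin{example}\label{ex:line}\textbf{[An infinite fiber]}
The plane $X=\{p_0+p_1=p_2+p_3\}$ has ML degree one. For $S=\{0,1\}$, the fiber is the line $x_2=u_2/(2u_+)$, $x_3=u_3/(2u_+)$ in $X$. Each of the proper sections $X_{\{0\}}$ and $X_{\{1\}}$ has one nondegenerate critical point. So \eqref{eq:GR} would fail here if all critical points on the sections were counted; the convention of \cite[Remark 16]{GR} is needed.

In Theorem \ref{thm:count}, the two sections and one model at infinity each contribute $1$. The model $X$ has a nondegenerate critical curve $\PP^1$, and it contributes $\deg T^*\PP^1=-2$. The total is $1$.
\end{example}

As this example shows, $\mu(Z,u)$ can be negative when the fiber is infinite. There is nevertheless always a decomposition into ML degrees with positive coefficients. To obtain it, we add small pseudo-counts $tv$ to the data. Treat $v_0,\dots,v_n$ as indeterminates, and let $K$ be an algebraic closure of $\C(v)$. The entries of $u+tv$ are algebraically independent. Hence $L_{u+tv}$ has exactly $\mldegree(X)$ critical points over the Puiseux field $K\{\!\{t\}\!\}$.

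\begin{thm}\label{thm:limits}
Fix any $u\in\C^N$. There are finitely many pairs $(w,Y)$, with $w\in\mathbb Q^N$ and $Y\subseteq T$ closed and irreducible, and positive integers $e_{w,Y}$, with the following property. The leading terms of the critical points of $L_{u+tv}$ are
\[
x_i\sim\big((w\cdot v)\,t\big)^{w_i}\,y_i,\qquad y\in\Crit(Y,v),
\]
and each $y$ occurs $e_{w,Y}$ times. In particular,
\[
\mldegree(X)=\sum_{(w,Y)}e_{w,Y}\,\mldegree(Y).
\]
\end{thm}

Here we fix one root of $w\cdot v$ for each $w\neq0$, and the prefactor is $1$ for $w=0$. Unlike the boundary models, the varieties $Y$ depend on $u$. In Example \ref{ex:line}, the only pair consists of $w=0$ and the critical line. The proof uses the symmetry of mixed partial derivatives, as in the Horn uniformization \cite{Kap}.

\begin{proof}
Let $x_i=z_it^{w_i}+\cdots$ be a critical point. It defines a generic point of $\Lambda_{X^\circ}$, so
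\[
\sum_i(u_i+tv_i)\,D\log x_i=0
\]
for every $\C$-derivation $D$. Take $D=\partial_k=\partial/\partial v_k$ and differentiate in $t$. Then take $D=\partial_t$ and differentiate in $v_k$. Subtracting the results gives $\sum_iv_i\,\partial_k\log x_i=t\,\partial_t\log x_k$. The constant term of this identity is
\[
\sum_iv_i\,\partial_k\log z_i=w_k.
\]
Hence $y_i=z_i(w\cdot v)^{-w_i}$ satisfies $\sum v_i\,d\log y_i=0$. The closure of $(y,v)$ over $\C$ has dimension $N$, so it equals $\Lambda_Y$ for some $Y$. The orbit of $y$ under the Galois group of $K/\C(v)$ is then $\Crit(Y,v)$.

It remains to show that, for fixed $w$, the multiset of points $y$ is Galois stable. A Galois automorphism $\gamma$ permutes the critical points and preserves $w$. It multiplies the chosen root $(w\cdot v)^{1/q}$ by a root of unity $\epsilon$. Follow $\gamma$ by an automorphism over $K(\!(t)\!)$ that sends $t^{1/q}$ to $\epsilon^{-1}t^{1/q}$. The composite permutes the critical points and replaces $y$ by $\gamma(y)$.
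\end{proof}

\section{Applications}

\subsection{ML tables of scaled models}

For $c\in T$, let $c\star X$ be the model obtained by multiplying each $p_i$ by $c_i$. For $Z\in\cB_R$, let $\mldegree(Z,S)$ be the number of points of $\Crit(Z,u)$ for generic $u\in U_S$. As in \cite{GR}, the entry $\mldegree(X_R,S)$ of the ML table counts regular solutions, which lie at smooth points of the scheme $X_R$. It is zero if $X_R$ is not proper.

\begin{thm}\label{thm:scaled}
Let $X$ be irreducible and not contained in a coordinate hyperplane. Let $X'=c\star X$ with $c\in T$ generic.
\begin{enumerate}
\item Every fiber of $\cL_{X'}$ over data with $u_+\neq0$ is finite and avoids $\{p_+=0\}$.
\item For every $S$,
\[
\mldegree(X')=\sum_{R\subseteq S}\ \sum_{Z\in\cB_R(X')}m_Z\,\mldegree(Z,S).
\]
\item Equality holds in \eqref{eq:GR} for $X'$ and all $S$ if and only if $X'$ is transversal at a general point of each boundary model.
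\item If $X$ is smooth, the conditions in (3) hold if and only if $X$ meets every coordinate subspace transversally.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\hat X\subseteq\C^N$ be the cone over $X$. Apply Section 2 to $Y=\hat X\cap T$ and $M=\C^N$. Call the resulting closure $\hat\Lambda$, with coordinates $(p,v)$. It is stable under scaling $p$ and $v$ separately, and $v_+=0$ on it. Its boundary models are cones.

The conormal space of $X^\circ$ is spanned by that of $\hat X$ and by $dx_+$. Therefore
\[
(x,u,\lambda)\mapsto(\lambda x,\ u-u_+x,\ u_+)
\]
identifies $\Lambda\times\C^*$ with $(\hat\Lambda\cap\{p_+\neq0\})\times\C$, and likewise on each face. It follows that, for generic $c$, the boundary models of $X'$ are the projectivizations of the closures of the $c\star Z$. Here $Z\neq\{0\}$ runs over the boundary models of $Y$, and the weights agree. It also follows that, for $u_+\neq0$, the fiber of $\cL_{X'}$ away from $\{p_+=0\}$ is identified with the fiber over $u$ of the linear map
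\[
\pi_c:\hat\Lambda\to\C^N,\qquad(p,v)\mapsto v+c\star p .
\]

(1) Suppose that $\pi_c(p,v)=0$ with $p\neq0$. Then $(p,-c)\in\rho^{-1}(\hat\Lambda)$. This set has dimension $N$ by Proposition \ref{prop:cycle}, and it is stable under scaling $p$. So its points with $p\neq0$ project to a subset of dimension less than $N$ in the space of covectors, and a generic $-c$ avoids this subset.

Hence $\pi_c^{-1}(0)=\{0\}$. Since $\hat\Lambda$ is a cone, $\pi_c$ is finite and surjective. In particular $\mldegree(X')=\deg\pi_c>0$. Along a sequence of critical points whose data converge to $u$, the points $(p,v)$ stay bounded. Every limit satisfies $\sum c_ip_i=u_+\neq0$. This proves (1).

(2) Choose $u\in U_S$ generic and nonnegative. By Proposition \ref{prop:properties}(3), the fiber $\pi_c^{-1}(u)$ lies over $V=\{p_i\neq0\text{ for }i\notin S\}$. On $V$, the section $v=u-c\star p$ equals $\rho\circ\theta$, where $\theta=\omega_u-\sum c_i\,dp_i$. As in \eqref{eq:gysin},
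\[
\deg\pi_c=\sum_Zm_Z\deg\theta^![T^*_ZV].
\]
The graph of $\theta$ meets $T^*_ZV$ in the fiber over $(c,u)$ of the map
\[
T^*_ZV\times U_S\to\C^N\times U_S,\qquad(p,\xi,u)\mapsto\big((u_i/p_i-\xi_i)_i,\ u\big),
\]
where $u_i/p_i$ means $0$ for $i\in S$. Source and target have the same dimension. A generic fiber is therefore finite and reduced, and it lies over any prescribed dense open subset of $Z_{reg}$. Its points correspond to the critical points of $L_u$ on $c\star Z$. This proves (2).

(3) Call a boundary model \emph{ordinary} if $X'$ is transversal at its general point. The ML table counts only critical points on ordinary models. If $Z\in\cB_R$ is not ordinary, then $\mldegree(Z,R)>0$, by the proof of (1) applied to $Z$. By (2), the inequality \eqref{eq:GR} is then strict for $S=R$.

Conversely, suppose that all boundary models are ordinary. By Theorem \ref{thm:fiber}(1) and Proposition \ref{prop:properties}(4), each nonempty $X'_R$ is proper and generically reduced, and $\cB_R$ is its set of components, all of weight one. The critical points counted in (2) are nondegenerate and lie at general points of these components. So (2) is the desired equality.

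(4) If $X$ is transversal everywhere, then every boundary model is ordinary. Suppose instead that $X$ is smooth and fails to be transversal at $p$. Among the coordinates vanishing at $p$, choose a set $R$ and an index $i\notin R$ such that the $dp_j$ with $j\in R$ are independent on $T_p\hat X$, while $dp_i$ depends on them. Let $G$ be a smooth irreducible neighborhood of $p$ in $\hat X\cap\{p_R=0\}$ on which these $dp_j$ remain independent. By Propositions \ref{prop:properties}(2) and \ref{prop:cycle}, we have $\rho(T^*_G\C^N)\subseteq\hat\Lambda$.

Put $g=p_i|_G$, and let $B$ be a component of $\{dg=0\}$ through $p$. Then $g$ vanishes on $B$, so $X$ is transversal at no point of $B$. We show that $B$ has the same closure as a boundary model, which is then not ordinary.

The limit of the graphs of $\lambda\,dg$ as $\lambda\to\infty$ is the normal cone of the critical scheme of $g$. It is a conic Lagrangian cycle in $T^*G$ whose projection is $\{dg=0\}$ \cite[\S4]{Beh}. It therefore contains $T^*_BG$. So for a general $(b,\eta)\in T^*_B\C^N$, there are points $b_k\to b$ in $G$, scalars $\lambda_k$, and covectors $\eta_k\to\eta$ that restrict to $\lambda_k\,dg$ on $T_{b_k}G$.

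The \L ojasiewicz inequality $|g|^\alpha\leq C\|dg\|$, valid near $b$ for some $\alpha<1$, shows that $\lambda_kg(b_k)\to0$. The covector $\eta_k-\lambda_k\,dp_i$ is conormal to $G$. Its image under $\rho$ is
\[
\big(b_k,\ b_k\star\eta_k-\lambda_kg(b_k)e_i\big),
\]
which tends to $\rho(b,\eta)$. Thus $T^*_B\C^N\subseteq\rho^{-1}(\hat\Lambda)$, and Proposition \ref{prop:cycle} completes the proof.
\end{proof}

\begin{example}\textbf{[An improper section]}
Let $X=\{a_0p_0+a_1p_1+a_2p_2=0\}\subset\PP^3$ with generic $a_i$, and let $S=\{0,1,2\}$. The function $p_3/p_+$ has no critical points on $X$ or on the lines $X_{\{i\}}$ with $i\in S$, and $X_S$ is not proper. So the right side of \eqref{eq:GR} is zero.

The variety $\hat\Lambda$ is the product of a line with the cone of singular $2\times2$ matrices. Its singular locus corresponds to the point $X_S=\{(0:0:0:1)\}$. This point is therefore a boundary model of weight $2$, and Theorem \ref{thm:scaled} gives $\mldegree(X)=2$.
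\end{example}

\subsection{Maximum likelihood duality}

Let $X$ be the variety of $k\times l$ matrices of rank at most $r$, where $r<k\leq l$. Suppose that $u$ has nonzero row sums $a_i$ and column sums $b_j$, and that its total is $1$. The Lagrange form of the likelihood equations is
\begin{equation}\label{eq:matrix}
\operatorname{rank}P=r,\qquad P^T\Xi=0,\qquad\Xi P^T=0,\qquad u_{ij}=p_{ij}(1+\xi_{ij}).
\end{equation}
For generic data, Draisma and Rodriguez \cite{DR} show that $q_{ij}=a_ib_ju_{ij}/p_{ij}$ is a critical point on the variety of matrices of rank at most $k-r+1$. This formula extends to every solution of \eqref{eq:matrix} as $q_{ij}=a_ib_j(1+\xi_{ij})$.

For $u\in U_S$, let $R$ and $R'$ be the zero sets of $P$ and $Q$. Then $R\cup R'=S$. In \cite[\S4.3]{GR} it is conjectured that $R'=S\setminus R$, so that duality exchanges model and sampling zeros. We view $S$ as a bipartite graph on the rows and columns.

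\begin{prop}
Let $u\in U_S$ be generic.
\begin{enumerate}
\item If $S$ is a forest, then $R'=S\setminus R$ at every isolated solution of \eqref{eq:matrix}. If $|S|=1$, then every solution is isolated.
\item For $3\times3$ matrices of rank $2$ and $S=\{11,12,21,22\}$, there is a critical point on the proper section $X_{\{22\}}$ whose dual has $R'=S$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The first three conditions in \eqref{eq:matrix} define an irreducible variety $\mathcal N$ of dimension $kl$. We regard $U_S$ as a cone of dimension $kl-|S|$. If $|S|=1$, the preimage of $\overline{U_S}$ in $\mathcal N$ is a hypersurface, so its generic fiber over $U_S$ is finite.

Let $S$ be a forest, and suppose that $p_e=1+\xi_e=0$ at an isolated solution. Put $B=S\setminus R$. Let $C$ be a component of $\{p_R=0,\ \xi_B=-1\}\subseteq\mathcal N$ through the solution. It maps to $\overline{U_S}$, and one fiber has an isolated point. Thus $\dim C\leq\dim U_S$.

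Since $B\cup\{e\}$ is a forest, some one-parameter group of row and column scalings fixes $\xi_B$ and acts nontrivially on $\xi_e$. Letting it act inversely on $P$, we see that it preserves $C$. Hence $\xi_e$ is not identically $-1$ on $C$, and $C\cap\{\xi_e=-1\}$ has dimension less than $\dim U_S$. There are finitely many such sets, and a generic $u$ avoids their images. This is a contradiction.

(2) Put $\delta=(1,-1,0)^T$ and
\[
P=ab^T-a_2b_2\,\delta\delta^T,\qquad\xi_{ij}=\frac{u_{ij}}{a_ib_j}-1 .
\]
We have $a^T\Xi=0$ and $\Xi b=0$. The first two rows of $\Xi$ are equal, and so are its first two columns. Outside $S$ we have $p_{ij}=a_ib_j$. Hence $(P,\Xi)$ solves \eqref{eq:matrix}.

The only zero entry of $P$ is $p_{22}$. The section $X_{\{22\}}$ is smooth at $P$, because $\xi_{11}\neq0$. So $P$ is a critical point on $X_{\{22\}}$, and its dual is $Q=u$.

No other choice of dual repairs this. If $p_{ij}q_{ij}=a_ib_ju_{ij}$ for all $i,j$, then $q_{11}=q_{12}=q_{21}=0$ and $q_{13}q_{31}\neq0$. The equation $\det Q=-q_{13}q_{22}q_{31}=0$ then forces $q_{22}=0$.
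\end{proof}

\section{Conclusion}

A finite list of boundary models describes every fiber of the likelihood correspondence, and the multiplicities of the correspondence along them give the ML degree exactly. The sections $X_R$ supply some of these models. The other models, the weights, and the degenerate or infinite critical loci account for the difference between the two sides of \eqref{eq:GR}.

Two questions remain open. Our geometric criterion for equality in \eqref{eq:GR} concerns generic scalings; for special scalings we have the exact formula of Theorem \ref{thm:count}, but no comparable classification. Also, our counterexample to duality lies on a curve of solutions of \eqref{eq:matrix}. We do not know whether $R'=S\setminus R$ holds at all isolated solutions when $S$ contains a cycle.

\end{document}
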